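\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[Realizable flows of a Chapman--Enskog gas]{Corrected Harten entropies and regularity of\\ realizable plane flows of a Chapman--Enskog gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

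\begin{abstract}
We construct a new Lyapunov functional for the one-dimensional Navier--Stokes--Fourier system with viscosity and heat conductivity proportional to $\theta^\alpha$, $\frac12<\alpha\le1$. For a monatomic gas with Prandtl number $\frac23$, it decreases whenever the pressure tensor is non-negative, as it must be for any distribution of molecules. Consequently, a solution of arbitrary size cannot become singular while it is realizable in this sense, and a solution that remains realizable converges exponentially to equilibrium. This covers all hard inverse power potentials and Maxwell molecules. For any other adiabatic exponent and Prandtl number, the same holds while the viscous stress is less than a fixed fraction of the pressure. Global existence without a condition on the stress remains open.
\end{abstract}

\maketitle

\section{Introduction}

Periodic plane motions of a viscous, heat-conducting ideal gas obey, in the mass coordinate $x\in\T$, the equations
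\begin{align}
&v_t=u_x, \label{e:mass}\\
&u_t+S_x=0,\qquad S:=p-\mu\,\frac{u_x}{v}, \label{e:mom}\\
&c\,\theta_t+Su_x=\Big(\kappa\,\frac{\theta_x}{v}\Big)_x, \label{e:temp}\\
&(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0). \label{e:data}
\end{align}
The unknowns are the specific volume $v=1/\rho>0$, the velocity $u$ and the temperature $\theta>0$. The specific heat is $c=1/(\gamma-1)$, and $\mu$ is the longitudinal viscosity. In suitable units the constitutive laws of kinetic theory read
\begin{equation}\label{e:laws}
p=\frac{\theta}{v},\qquad \mu=\theta^\alpha,\qquad \kappa=ck\,\theta^\alpha,\qquad \frac12<\alpha\le1,\quad k>0.
\end{equation}
A repulsive potential $r^{-n}$ gives $\alpha=\frac12+\frac2n$, so this range consists of the hard potentials $4<n<\infty$ and the Maxwell molecules $n=4$. In a monatomic gas $\mu$ is $\frac43$ times the shear viscosity, and the first Chapman--Enskog approximation gives the Prandtl number $\frac23$, see \cite{CC}. This corresponds to
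\begin{equation}\label{e:mono}
c=\frac32,\qquad k=\frac{15}{8}.
\end{equation}

For constant coefficients, all large solutions are global by the theorem of Kazhikhov and Shelukhin \cite{KS}. Temperature-dependent conductivity was treated by Jenssen and Karper \cite{JK}, who singled out the difficulty caused by a temperature-dependent viscosity, and by Pan and Zhang \cite{PZ}. When the viscosity depends on $\theta$, global strong solutions have been obtained for $\gamma-1$ small \cite{LYZZ}, for $\alpha$ small \cite{WZ,SZZ}, and at high temperature \cite{LLS,Chen}. In each case the threshold depends on the size of the data. The closest of these results is that of Chen \cite{Chen}. It includes \eqref{e:laws}--\eqref{e:mono}, in a regime where $\theta$ stays within a quarter of a large equilibrium value.

Scaling shows why general data are harder. Put
\begin{equation}\label{e:exp}
a=2\alpha-1\in(0,1],\qquad \beta=1-\alpha,\qquad \e=\frac ac .
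\end{equation}
The equations are invariant under
\begin{equation}\label{e:scaling}
(v,u,\theta)\mapsto (bv,\lambda u,\lambda^2\theta)\big(\lambda^{-a}x,\ b^{-1}\lambda^{2\beta}t\big),\qquad b,\lambda>0 .
\end{equation}
This multiplies the total entropy production by $\lambda^a$ and the energy by $\lambda^{2+a}$. Both are therefore supercritical for a collapse in which the gas becomes cold and dense, $b,\lambda\to0$.

We ask whether a singularity can form while the equations still describe a gas. For a monatomic plane flow, the pressure tensor of the Navier--Stokes approximation is
\begin{equation}\label{e:N}
\mathbb P=p\,\operatorname{diag}\Big(N,\ \frac{3-N}{2},\ \frac{3-N}{2}\Big),\qquad N:=\frac Sp=1-\theta^{-\beta}u_x .
\end{equation}
It represents a covariance matrix of molecular velocities, so it should be non-negative. This is the simplest of the moment realizability conditions by which Levermore, Morokoff and Nadiga \cite{LMN} test the validity of the Navier--Stokes equations. We call a flow \emph{realizable} if
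\begin{equation}\label{e:real}
0\le N\le3 .
\end{equation}
Condition \eqref{e:real} is invariant under \eqref{e:scaling}. It does not restrict the Mach number, the oscillation of $\rho$ and $\theta$, or their gradients. Used directly, it gives only $|\rho_t|\le2\theta^\beta\rho^2$, which allows blow-up.

Our tool is a correction of the generalized entropies of Harten \cite{Harten}. Let $s=c\log\theta+\log v$. Smooth Euler flows conserve $\int e^{-\e s}\dx$, but heat conduction is incompatible with the nonlinear members of Harten's family \cite{HFM}, see also \cite{GP}. We show that monotonicity is restored in
\begin{equation}\label{e:H}
\cH=\int_\T e^{-\e s}\,h(N)\dx+\frac\sigma2\int_\T v^{-\e-2}\,v_x^2\dx ,
\end{equation}
where $h$ is a suitable quadratic polynomial and $\sigma>0$. Under \eqref{e:scaling}, $\cH$ is multiplied by $b^{-\e}\lambda^{-a}$. It is thus subcritical for a cold and dense collapse.

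Throughout, the data belong to $H^2(\T)$, with $v_0,\theta_0>0$, and are of arbitrary size. We denote by $[0,T^*)$ the maximal interval of existence of the strong solution, see Proposition \ref{p:local}. By \eqref{e:scaling} and Galilean invariance we may take $\T=\mathbb R/\mathbb Z$ and
\begin{equation}\label{e:cons}
\int_\T v\dx=1,\qquad \int_\T u\dx=0,\qquad \int_\T\Big(c\theta+\frac{u^2}{2}\Big)\dx=:c\,\bar\theta .
\end{equation}
These three integrals are conserved.

\begin{theorem}[Realizable Flows Do Not Blow Up]\label{t:main}
Consider \eqref{e:mass}--\eqref{e:laws} with the monatomic constants \eqref{e:mono} and any $\alpha\in(\frac12,1]$. If \eqref{e:real} holds on $\T\times[t_0,T^*)$ for some $t_0<T^*$, then $T^*=\infty$. Equivalently, if $T^*<\infty$, then $\mathbb P$ has a negative eigenvalue at times arbitrarily close to $T^*$.
\end{theorem}

\begin{remark}
Theorem \ref{t:main} answers the question above for the whole range \eqref{e:laws}. It falls short of global existence for all data. We do not claim that \eqref{e:real} is propagated, and we do not exclude singularities that form outside the realizable range.
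\end{remark}

For Maxwell molecules the lower bound in \eqref{e:real} is propagated, and only a condition on the compression remains.

\begin{corollary}\label{c:maxwell}
Assume \eqref{e:mono}, $\alpha=1$ and $\partial_xu_0\le1$. If $T^*<\infty$, then $\min_x u_x(x,t)<-2$ at times $t$ arbitrarily close to $T^*$.
\end{corollary}

The construction applies to every polytropic gas, with a smaller range of $N$. Note that $|N-1|$ is the ratio of the viscous stress to the pressure.

\begin{theorem}[General Gases]\label{t:general}
For every $\alpha\in(\frac12,1]$, $c>0$ and $k>0$ there is $\delta=\delta(\alpha,c,k)>0$, independent of the data, with the following property. If $|N-1|\le\delta$ on $\T\times[t_0,T^*)$ for some $t_0<T^*$, then $T^*=\infty$.
\end{theorem}

For comparison, the continuation criteria of \cite{FNS,FWZ} for heat-conducting fluids in three dimensions assume a bound on the velocity gradient, or on the density and temperature. Here the assumption is dimensionless and such bounds are conclusions.

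The last result describes realizable flows for large times.

\begin{theorem}[Monotonicity and Relaxation]\label{t:relax}
Under the hypotheses of Theorem \ref{t:main} or Theorem \ref{t:general}, there are $h$ and $\sigma$, depending only on $(\alpha,c,k)$, such that $\cH$ is positive and non-increasing on $[t_0,\infty)$, and
\begin{equation}\label{e:rho}
\rho(x,t)^{\e/2}\le1+\e\Big(\frac{\cH(t_0)}{2\sigma}\Big)^{1/2},\qquad t\ge t_0 .
\end{equation}
Moreover, $(v,u,\theta)\to(1,0,\bar\theta)$ exponentially fast in $H^1(\T)$.
\end{theorem}

The closest precedents for $\cH$ are the higher order entropies of Giovangigli \cite{Gio}, which are also weighted by the local mean free path. Their entropic inequalities require smallness of the Mach number, of $\log\rho$ and $\log\theta$ in $BMO$, and of scaled derivatives of all the unknowns. In one dimension, Theorem \ref{t:relax} needs a condition on the stress only. Estimating $v_x$ by writing the viscous term as a time derivative goes back to Kanel' \cite{Kanel} and to Bresch and Desjardins \cite{BD}. In the barotropic setting, Constantin, Drivas and Shvydkoy \cite{CDS} pair velocity derivatives with weighted density derivatives to cancel the pressure coupling, and we use a cancellation of this kind. The linear part of $h$ acts as a compensating term in the sense of Kawashima \cite{Kaw}.

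\section{The Corrected Entropy Method}\label{s:method}

We use the notation
\[
m=\log v,\qquad \ell=\log\theta,\qquad \omega=\frac{\theta^\beta}{v},\qquad \nu=\frac{\theta^\alpha}{v},\qquad \Phi=e^{-\e s}=\theta^{-a}v^{-\e}.
\]
Here $\omega$ is the collision frequency. Since $u_x=\theta^\beta(1-N)$ and $u_{xt}=-S_{xx}$, the system gives
\begin{align}
m_t&=-\omega(N-1), \label{e:m}\\
\ell_t&=\frac1c\,\omega N(N-1)+\frac k\theta\,(\nu\theta_x)_x, \label{e:l}\\
N_t&=\theta^{-\beta}S_{xx}-\beta(N-1)\ell_t. \label{e:Nt}
\end{align}
The first two equations yield the second law,
\begin{equation}\label{e:second}
\ddt\int_\T s\dx=\int_\T\big(\omega(N-1)^2+ck\,\nu\,\ell_x^2\big)\dx .
\end{equation}

If $s$ is replaced by $\Phi$, the heat flux produces the product $m_x\ell_x$, and there is no term $m_x^2$ to absorb it. The missing damping comes from differentiating \eqref{e:m}. With $r:=N_x-Nm_x$ we have
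\begin{equation}\label{e:mx}
m_{xt}=-\omega\big(m_x+r+\beta(N-1)\ell_x\big),\qquad S_x=p\,(r+N\ell_x).
\end{equation}
The source $r$ is in turn dissipated by \eqref{e:Nt} when $h$ is convex. The exponent $\e$ in \eqref{e:exp} is chosen so that the three mechanisms carry the same weight:
\begin{equation}\label{e:weights}
\Phi\,\nu=\Phi\,\theta^{-\beta}p=v^{-\e}\omega .
\end{equation}
It is also the only exponent for which the weight of $m_x^2$ in $\cH$ can be taken free of $\theta$. A temperature weight there would produce the term $m_x^2\theta_{xx}$, which we could not control.

\begin{proposition}[Balance Law]\label{p:balance}
Let $h$ be a polynomial, $\sigma\in\mathbb R$, and $g(N):=ah+\beta(N-1)h'$. Every strong solution satisfies
\begin{equation}\label{e:balance}
\ddt\cH=-\frac1c\int_\T\Phi\,\omega\,(N-1)^2\,(ah+\beta Nh')\dx-\int_\T v^{-\e}\omega\,Q\dx
\end{equation}
for almost every $t$, where
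\begin{equation}\label{e:Q}
\begin{split}
Q={}&\big[h''(r+Nm_x)-h'(\e m_x+\alpha\ell_x)\big](r+N\ell_x)\\
&+k\big[g\,(\e m_x+2\alpha\ell_x)-g'(r+Nm_x)\big]\ell_x\\
&+\sigma\Big[\Big(1-\frac\e2(N-1)\Big)m_x+r+\beta(N-1)\ell_x\Big]m_x .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
In the class \eqref{e:class} below, $N$ is continuous, $N,S,\nu\theta_x\in L^2_tH^2_x$, and $N_t,\ell_t,m_{xt}\in L^2_tL^2_x$. This justifies the following computation. By \eqref{e:m} and \eqref{e:Nt},
\[
(\Phi h)_t=\Phi\,\theta^{-\beta}h'\,S_{xx}-\Phi\,g\,\ell_t+\e\,\Phi\,h\,\omega(N-1).
\]
Insert \eqref{e:l}. The terms without derivatives add up to
\[
\frac1c\,\Phi\,\omega\,(N-1)(ah-Ng)=-\frac1c\,\Phi\,\omega\,(N-1)^2(ah+\beta Nh').
\]
We integrate the other two terms by parts. Since $a+\beta=\alpha$ and $a+1=2\alpha$,
\begin{align*}
\int_\T\Phi\,\theta^{-\beta}h'S_{xx}\dx&=-\int_\T\Phi\,\theta^{-\beta}\big[h''N_x-h'(\e m_x+\alpha\ell_x)\big]S_x\dx,\\
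-k\int_\T\frac{\Phi g}{\theta}\,(\nu\theta_x)_x\dx&=-k\int_\T\Phi\,\nu\,\big[g\,(\e m_x+2\alpha\ell_x)-g'N_x\big]\ell_x\dx .
\end{align*}
By \eqref{e:mx} and \eqref{e:weights}, these give the first two lines of \eqref{e:Q}. The third line follows from \eqref{e:mx} and
\[
\Big(\frac12v^{-\e}m_x^2\Big)_t=v^{-\e}\Big(\frac\e2\,\omega(N-1)m_x^2+m_xm_{xt}\Big). \qedhere
\]
\end{proof}

From now on we write $X=N-1$ and take
\begin{equation}\label{e:h}
h(N)=\frac{G}{ka\e^2}+\frac X\e+\frac\tau2X^2,\qquad G,\tau>0 .
\end{equation}
Using $a+\beta=\alpha$ and $\frac a2+\beta=\frac12$, we find
\begin{equation}\label{e:Gamma}
\Gamma:=k\e^2g=G+k\alpha\e X+\frac{k\e^2\tau}{2}X^2,\qquad \e g'=\alpha+\e\tau X,\qquad \e h'=1+\e\tau X .
\end{equation}
In the variables $(z_1,z_2,z_3)=(r,\,m_x,\,\ell_x/\e)$ we then have $Q=\sum_{i\le j}q_{ij}z_iz_j$, with
\begin{equation}\label{e:q}
\begin{aligned}
q_{11}&=\tau,\\
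q_{22}&=\sigma\big(1-\tfrac\e2X\big),\\
q_{33}&=2\alpha\Gamma-\alpha\e N(1+\e\tau X),\\
q_{12}&=\tau N-1-\e\tau X+\sigma,\\
q_{13}&=\e\tau N-\alpha(1+\e\tau X)-k(\alpha+\e\tau X),\\
q_{23}&=\e N(\tau N-1-\e\tau X)+\Gamma-kN(\alpha+\e\tau X)+\sigma\e\beta X .
\end{aligned}
\end{equation}
The solution enters these coefficients only through $N$. Monotonicity of $\cH$ is thereby reduced to algebra.

\begin{definition}
A compact interval $I\ni1$ is \emph{admissible} for $(\alpha,c,k)$ if there are $G,\tau,\sigma>0$ such that, for every $N\in I$, we have $h>0$ and $ah+\beta Nh'>0$, and the form $Q$ is positive definite.
\end{definition}

If $N$ takes values in an admissible interval, then \eqref{e:balance} and compactness give
\begin{equation}\label{e:decay}
\ddt\cH+c_0\cD\le0,\qquad \cD:=\int_\T v^{-\e}\omega\,\big(N_x^2+m_x^2+\ell_x^2\big)\dx ,
\end{equation}
with $c_0>0$ independent of the solution. The following proposition is proved in Section \ref{s:form}.

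\begin{proposition}[Admissible Intervals]\label{p:adm}
Let $\alpha\in(\frac12,1]$.
\begin{enumerate}
\item For all $c,k>0$ there is $\delta>0$ such that $[1-\delta,1+\delta]$ is admissible.
\item For the constants \eqref{e:mono}, the interval $[0,3]$ is admissible.
\end{enumerate}
\end{proposition}

\section{Continuation and Relaxation}

We now deduce the theorems from Proposition \ref{p:adm}. We rely on the classical local theory of symmetrizable hyperbolic--parabolic systems \cite{Kaw,Serre}, which is the same on the torus as on the line.

\begin{proposition}[Local Well-Posedness]\label{p:local}
Let $(v_0,u_0,\theta_0)\in H^2(\T)$ with $v_0,\theta_0>0$. There is $T>0$, depending only on the coefficients, an upper bound for the $H^2$ norm of the data and a positive lower bound for $v_0,\theta_0$, such that \eqref{e:mass}--\eqref{e:laws} has a unique solution with $v,\theta>0$ and
\begin{equation}\label{e:class}
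(v,u,\theta)\in C([0,T];H^2),\qquad (u,\theta)\in L^2(0,T;H^3).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:general}]
In both cases $N$ takes values in an admissible interval on $[t_0,T^*)$. Hence \eqref{e:decay} holds there.

\smallskip
\noindent\textbf{Upper bound on the density.}
Since $h>0$, we have $\int v^{-\e}m_x^2\dx\le2\cH(t_0)/\sigma$. By \eqref{e:cons}, at each time $\rho=1$ at some point. Integrating $(\rho^{\e/2})_x=-\frac\e2v^{-\e/2}m_x$ from that point gives \eqref{e:rho} on $[t_0,T^*)$.

Suppose now that $T^*<\infty$. All bounds below are uniform on $[t_0,T^*)$, and the constants may depend on $T^*$ and on the solution at time $t_0$.

\smallskip
\noindent\textbf{The other pointwise bounds.}
Jensen's inequality and \eqref{e:cons} give $\int s\dx\le c\log\bar\theta$. By \eqref{e:second}, $\int\nu\ell_x^2\dx$ is integrable in time. Since $\min\theta\le\bar\theta$ and $\int v\dx=1$,
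\[
\|\theta\|_\infty^{\alpha/2}\le\bar\theta^{\alpha/2}+\frac\alpha2\int_\T\theta^{\alpha/2}|\ell_x|\dx\le\bar\theta^{\alpha/2}+\frac\alpha2\Big(\int_\T\nu\,\ell_x^2\dx\Big)^{1/2}.
\]
As $0\le\beta<\alpha$, we obtain $\int_{t_0}^{T^*}\|\theta\|_\infty^\beta\dt<\infty$. By \eqref{e:l}, \eqref{e:rho} and the bound on $N$,
\[
\big|\theta_t-k(\nu\theta_x)_x\big|\le C\|\theta\|_\infty^\beta\,\theta .
\]
The maximum principle shows that $\theta$ is bounded above and away from zero. Then $v_t=u_x=\theta^\beta(1-N)$ is bounded, and so are $v$ and $S$. Finally, the bound on $\cH$ gives $v\in L^\infty_tH^1_x$.

\smallskip
\noindent\textbf{First derivative of the temperature.}
Let $\cJ=\frac k2\int v^{-1}\theta^{2\alpha}\theta_x^2\dx$. Multiply \eqref{e:temp} by $\theta^\alpha\theta_t/c$ and use $(\theta^\alpha\theta_t)_x=(\theta^\alpha\theta_x)_t$. This gives
\[
\ddt\cJ+\int_\T\theta^\alpha\theta_t^2\dx=-\frac1c\int_\T\theta^\alpha Su_x\theta_t\dx-\frac k2\int_\T\nu^2\theta_x^2u_x\dx .
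\]
Therefore
\begin{equation}\label{e:J}
\ddt\cJ+\frac12\int_\T\theta^\alpha\theta_t^2\dx\le C\big(\|u_x\|_2^2+\|\theta_x\|_2^2\big),
\end{equation}
where $C$ depends only on bounds for $N$, $v^{\pm1}$ and $\theta^{\pm1}$. By Gr\"onwall's lemma, $\theta\in L^\infty_tH^1_x$ and $\theta_t\in L^2_tL^2_x$. The flux $F=\nu\theta_x$ satisfies $kF_x=\theta_t+Su_x/c$, so $F\in L^2_tH^1_x$. In particular $\theta_x\in L^2_tL^\infty_x$.

\smallskip
\noindent\textbf{Second derivatives.}
The two fluxes solve
\begin{align*}
S_t-\nu S_{xx}&=v^{-1}\big[(1-\alpha\theta^{\alpha-1}u_x)\theta_t-Su_x\big],\\
F_t-k\nu F_{xx}&=v^{-1}\big[k(\theta^\alpha)_xF_x-c^{-1}(\theta^\alpha Su_x)_x-u_xF\big].
\end{align*}
The right side of the first equation lies in $L^2_tL^2_x$. Multiplying by $-S_{xx}$, we get $S\in L^\infty_tH^1_x\cap L^2_tH^2_x$. It follows that
\begin{equation}\label{e:ux}
v_t=u_x=\theta^\beta-v\,\theta^{-\alpha}S
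\end{equation}
lies in $L^\infty_tH^1_x$. Multiplying the second equation by $-F_{xx}$, we get
\[
\ddt\|F_x\|_2^2\le C\|\theta_x\|_\infty^2\|F_x\|_2^2+C .
\]
Thus $\theta_x=v\theta^{-\alpha}F\in L^\infty_tH^1_x$. Since $H^2$ is an algebra, \eqref{e:ux} now gives
\[
\ddt\|v\|_{H^2}\le C+C\|S\|_{H^2}\|v\|_{H^2}.
\]
So $(v,u,\theta)$ is bounded in $H^2$, and $v,\theta$ are bounded away from zero. Proposition \ref{p:local} extends the solution beyond $T^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:maxwell}]
For $\alpha=1$ we have $N=1-u_x$ and $N_t=S_{xx}$. Let $N_-=\min(N,0)$ and test this equation with $pN_-=\min(S,0)$. We obtain
\[
\ddt\int_\T pN_-^2\dx\le\|p_t/p\|_\infty\int_\T pN_-^2\dx .
\]
By \eqref{e:class} and the equations, $\|p_t/p\|_\infty$ is integrable on compact subintervals of $[0,T^*)$. Hence $N\ge0$ persists. If $T^*<\infty$, Theorem \ref{t:main} forces $N>3$ at times arbitrarily close to $T^*$.
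\end{proof}

\begin{proof}[Proof of Theorem \ref{t:relax}]
We have already proved the monotonicity of $\cH$ and \eqref{e:rho}. Let $U=(v-1,u,\theta-\bar\theta)$.

We first find times at which $U$ is small. By \eqref{e:decay} there are $t_n\to\infty$ with $\cD(t_n)\to0$. The function $f=(v^{-\e}\omega)^{1/2}$ satisfies
\[
2\log f=\beta\ell-(1+\e)m,\qquad \|f_x\|_2\le C\cD^{1/2}.
\]
By Jensen's inequality and \eqref{e:second},
\begin{equation}\label{e:means}
\int_\T m\dx\le0,\qquad \int_\T s(x,0)\dx\le c\int_\T\ell\dx\le c\log\bar\theta .
\end{equation}
Hence $\max_x f$ has a positive lower bound independent of time, and so does $\min_x f(\cdot,t_n)$ for large $n$. It follows that $N_x$, $m_x$ and $\ell_x$ tend to zero in $L^2$ along $t_n$. At each time, $v=1$ at some point and $N=1$ at some point. So $v\to1$ and $N\to1$ in $H^1$. By \eqref{e:means}, $\ell(\cdot,t_n)$ is uniformly bounded, and therefore $u_x=\theta^\beta(1-N)\to0$. Together with \eqref{e:cons}, this gives $\|U(t_n)\|_{H^1}\to0$.

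Next, consider a time interval on which $\|U\|_{H^1}\le\eta$, where $\eta$ is so small that $v$ and $\theta/\bar\theta$ lie in $[\frac12,2]$. Bars denote values at the equilibrium. By \eqref{e:cons},
\[
\Sigma:=\int_\T(\bar s-s)\dx=\int_\T\Big[v-1-\log v+c\Big(\frac{\theta}{\bar\theta}-1-\log\frac{\theta}{\bar\theta}\Big)+\frac{u^2}{2\bar\theta}\Big]\dx
\]
is comparable to $\|U\|_2^2$. By \eqref{e:h} and $\int u_x\dx=0$,
\begin{align*}
\cH-\bar\cH={}&h(1)\int_\T(\Phi-\bar\Phi)\dx-\frac1\e\int_\T\big(\Phi\theta^{-\beta}-\bar\Phi\bar\theta^{-\beta}\big)u_x\dx\\
&+\frac\tau2\int_\T\Phi\,\theta^{-2\beta}u_x^2\dx+\frac\sigma2\int_\T v^{-\e}m_x^2\dx .
\end{align*}
The first integral equals $\e\bar\Phi\Sigma+O(\|U\|_2^2)$, and the second is $O(\|U\|_2\|u_x\|_2)$. Hence, for a large constant $K$,
\[
\cL:=K\Sigma+(\cH-\bar\cH)+\cJ
\]
is comparable to $\|U\|_{H^1}^2$. Increasing $K$ if necessary, we get $\cL'\le-c_1\|U_x\|_2^2$ from \eqref{e:second}, \eqref{e:decay} and \eqref{e:J}. The functions $v-1$ and $u$ have mean zero, and the mean of $\theta-\bar\theta$ is $-\|u\|_2^2/(2c)$. Poincar\'e's inequality therefore gives $\cL'\le-c_2\cL$.

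Start at $t_n$ with $n$ large. By continuity, $\|U\|_{H^1}$ never reaches $\eta$ afterwards, and it decays exponentially.
\end{proof}

\section{Positivity of the dissipation form}\label{s:form}

It remains to prove Proposition \ref{p:adm}.

\subsection{\bf General gases}
Choose
\[
\tau=\frac{\alpha(1+k)}{\e},\qquad \sigma=\tau+1,\qquad G=\alpha+\e .
\]
At $N=1$, the formulas \eqref{e:q} give $q_{22}=\tau+1$, $q_{33}=2\alpha^2+\alpha\e$, $q_{12}=2\tau$, $q_{13}=0$ and $q_{23}=2\alpha$. Thus
\[
Q=\tau(z_1+z_2)^2+(z_2+\alpha z_3)^2+\alpha(\alpha+\e)z_3^2
\]
is positive definite. Also $h(1)>0$ and $h'(1)>0$. The three conditions of admissibility hold near $N=1$ by continuity. This proves part (1).

\subsection{\bf The monatomic gas}
Under \eqref{e:mono} we have $\e=\frac{2a}3$, $\alpha=\frac{1+a}2$ and $\beta=\frac{1-a}2$. Choose
\begin{equation}\label{e:choice}
\tau=\frac{12}{25},\qquad \sigma=\frac12,\qquad G=\frac32+3a .
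\end{equation}
For $N\in[0,3]$ we have $X\ge-1$, so
\[
a\e^2h\ge\frac45+\frac{8a}5-\frac{2a^2}3>0,\qquad h'\ge\frac32-\frac{12}{25}>0 .
\]
This gives the first two conditions of admissibility. We prove that $Q$ is positive definite for all $(N,a)\in[0,3]\times[0,1]$.

\subsubsection{\bf Reduction to three forms}
With the choice \eqref{e:choice}, formulas \eqref{e:Gamma} and \eqref{e:q} become $q_{11}=\frac{12}{25}$ and
\begin{align*}
\Gamma&=\tfrac32+3a+\tfrac58a(1+a)X+\tfrac15a^2X^2,\\
q_{22}&=\tfrac12-\tfrac16aX,\\
q_{33}&=(1+a)\Big[\Gamma-\tfrac13aN\big(1+\tfrac8{25}aX\big)\Big],\\
q_{12}&=\tfrac{12}{25}N-\tfrac12-\tfrac8{25}aX,\\
q_{13}&=\tfrac8{25}aN-\tfrac{23}{16}(1+a)-\tfrac4{25}a(1+a)X-\tfrac35aX,\\
q_{23}&=\tfrac23aN\big(\tfrac{12}{25}N-1-\tfrac8{25}aX\big)+\Gamma-N\big(\tfrac{15}{16}(1+a)+\tfrac35aX\big)+\tfrac16a(1-a)X .
\end{align*}
These are polynomials of degree at most two in $N$. With $y=N/3\in[0,1]$, their Bernstein expansion reads
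\begin{equation}\label{e:bern}
Q=(1-y)^2Q_0+2y(1-y)Q_1+y^2Q_2 .
\end{equation}
Here $Q_0$ and $Q_2$ are the values of $Q$ at $N=0$ and $N=3$. The form $Q_1$ is obtained by expanding in powers of $N$ and replacing the monomials $N$ and $N^2$ by $\frac32$ and $0$. Thus $X$, $X^2$ and $NX$ are replaced by $\frac12$, $-2$ and $-\frac32$. The exact coefficients, multiplied by $2400$, are as follows.
\[
\small
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 &2400\,Q_0&2400\,Q_1&2400\,Q_2\\ \hline
q_{11}&1152&1152&1152\\
q_{22}&1200+400a&1200-200a&1200-800a\\
q_{33}/(1+a)&3600+5700a-1020a^2&3600+6750a+174a^2&3600+7800a+3384a^2\\
q_{12}&-1200+768a&528-384a&2256-1536a\\
q_{13}&-3450-1626a+384a^2&-3450-3210a-192a^2&-3450-4794a-768a^2\\
q_{23}&3600+5300a-620a^2&225+4535a+358a^2&-3150-2278a+1048a^2
\end{array}
\]
Since \eqref{e:bern} is a convex combination, it suffices to show that each $Q_j$ is positive definite.

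\subsubsection{\bf Completing the square}
We write
\[
Q_j=q_{11}\Big(z_1+\frac{q_{12}z_2+q_{13}z_3}{2q_{11}}\Big)^2+A_jz_2^2+B_jz_2z_3+C_jz_3^2,
\]
where
\[
A_j=q_{22}-\tfrac{25}{48}q_{12}^2,\qquad B_j=q_{23}-\tfrac{25}{24}q_{12}q_{13},\qquad C_j=q_{33}-\tfrac{25}{48}q_{13}^2 .
\]
These are polynomials in $a$ with rational coefficients. We list them with an error of at most $0.0005$ in each coefficient:
\begin{align*}
A_0&\approx0.370+0.333a-0.053a^2,\\
B_0&\approx0.751+2.335a+0.051a^2-0.053a^3,\\
C_0&\approx0.424+2.861a+1.951a^2-0.312a^3-0.013a^4,\\[3pt]
A_1&\approx0.475-0.047a-0.013a^2,\\
B_1&\approx0.423+1.957a-0.055a^2-0.013a^3,\\
C_1&\approx0.424+2.310a+1.833a^2-0.039a^3-0.003a^4,\\[3pt]
A_2&\approx0.040+0.293a-0.213a^2,\\
B_2&\approx0.095+0.048a-0.582a^2-0.213a^3,\\
C_2&\approx0.424+1.759a+2.103a^2+0.744a^3-0.053a^4 .
\end{align*}
Allowing for the rounding, and using only $0\le a^{i+1}\le a^i$, we obtain the following bounds on $[0,1]$.
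\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
j&A_j\ge&C_j\ge&|B_j|\le\\ \hline
0&0.36+0.27a&0.42+2.8a+1.6a^2&0.76+2.4a\\
1&0.41&0.42+2.3a+1.7a^2&0.43+2a\\
2&0.039+0.07a&0.42+1.7a+2a^2&0.1+0.8a
\end{array}
\]
In particular $A_j>0$. Multiplying out,
\begin{align*}
4A_0C_0-B_0^2&\ge0.0272+0.8376a-0.432a^2+1.728a^3\ge0.0272,\\
4A_1C_1-B_1^2&\ge0.5039+2.052a-1.212a^2\ge0.5039,\\
4A_2C_2-B_2^2&\ge0.0555+0.2228a+0.148a^2+0.56a^3\ge0.0555 .
\end{align*}
Hence $Q_0$, $Q_1$ and $Q_2$ are positive definite, and so is $Q$. This proves part (2) of Proposition \ref{p:adm}. \qed

\begin{remark}
All the inequalities above are strict. For each $\alpha$, Theorems \ref{t:main} and \ref{t:relax} therefore remain true for $(c,k)$ in a neighborhood of \eqref{e:mono}, and with $[0,3]$ replaced by a slightly larger interval.
\end{remark}

\end{document}
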